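\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{A Short Proof of Transcendence for Morphic Words\\ over an Algebraic Base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\beta$ be an algebraic number with $|\beta|>1$. Kebis, Luca,
Ouaknine, Scoones, and Worrell proved that if $\bu$ is a fixed point of
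an irreducible Pisot morphism then $\sum_{i\ge0}u_i\beta^{-i}$ is
transcendental or belongs to $\mathbb Q(\beta)$. On more than two letters
their result assumes the Pisot conjecture. We give a short proof whose
only non-elementary ingredient is the Subspace Theorem. It needs no
conjecture, and it applies to every morphic word of exponential growth.
The inequality on which it rests also yields their theorem on echoing
words and the transcendence of the sum for the $k$-bonacci word.
\end{abstract}

\section{Introduction}

Cobham~\cite{Cob} predicted in 1968 that the digits of an algebraic
irrational number cannot be produced by iterating a uniform morphism or,
more generally, a morphism of exponential growth. For integer bases the
first prediction was confirmed in~\cite{ABL} and the second
in~\cite{ACG}. Both proofs find a repetition near the start of the
expansion and pass the resulting rational approximation to the Subspace
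Theorem.

For an algebraic base $\beta$ with $|\beta|>1$, the corresponding
statement about a word $\bu=u_0u_1\cdots$ with integer digits is that
\[ \val{\bu}_\beta:=\sum_{i=0}^\infty u_i\beta^{-i} \]
is transcendental unless it belongs to $\mathbb Q(\beta)$. Exact
repetitions give this dichotomy only under a restriction on the height of
$\beta$~\cite{AB}. Adamczewski and Faverjon~\cite{AF17} obtained it for
uniform morphisms and all $\beta$ by Mahler's method. Kebis, Luca,
Ouaknine, Scoones, and Worrell~\cite{KLOSW} obtained it for irreducible
Pisot morphisms on two letters and, assuming the Pisot conjecture, on any
number of letters.

The proof in~\cite{KLOSW} has two stages. The first shows that $\bu$ is
\emph{echoing}: suitable shifts of $\bu$ agree outside a sparse union of
intervals. This stage rests on the balanced-pair algorithm and on
theorems of Barge and Diamond~\cite{BD} and of Hollander and
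Solomyak~\cite{HS}, and it is where the Pisot conjecture enters. The
second stage derives a linear relation from the Subspace Theorem and
analyses it with Lenstra's theorem on lacunary polynomials~\cite{Len}.
Later work keeps this division. Nguyen~\cite{Ng1} sharpens and quantifies
the second stage by means of a refined Diophantine exponent. Seo and
Steiner~\cite{SS} simplify the definition of an echoing word and carry out
the first stage for $S$-adic words whose Rauzy fractals tile.

The purpose of this paper is to show that neither the first stage nor the
analysis of the linear relation is needed. A fixed point of $\varphi$ is a
concatenation of the words $\varphi^n(a)$. Its value is therefore close to
a linear combination of the values of these few words, with coefficients
that are sums of powers of $\beta$. Proposition~\ref{prop:key} bounds such
combinations from below, with a loss that is independent of the number of
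powers involved. The dichotomy follows by choosing a basis that contains
$1$ and reading off the coefficient of $1$. This proves the main result,
Theorem~\ref{thm:main}, for all morphic words of exponential growth, and
in particular for all irreducible Pisot morphisms, unconditionally. The
proof is complete at the end of Section~\ref{sec:morphic}.

The remaining sections recover the other transcendence theorems
of~\cite{KLOSW}. Theorems~\ref{thm:echo} and~\ref{thm:strong} treat
echoing and strongly echoing words. Theorem~\ref{thm:kbon} shows that the
$k$-bonacci word has a transcendental value. In~\cite{KLOSW} this requires
a description of its balanced pairs and the uniqueness of a cycle cover of
an associated graph. Here it comes from the invertibility of the morphism
in the free group. We bypass, and do not reprove, the combinatorial
statements of~\cite{KLOSW} that particular words are echoing or strongly
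echoing.

Several ideas below are borrowed. Values of finite words serve as
variables of the Subspace Theorem in~\cite{ABL,KLOSW}. Multiplying one
small linear form by many monomials is a device of Corvaja and
Zannier~\cite{CZ}; see also~\cite{BCZ}. Linear independence over a field
of sequences, and the way we choose the monomials, come from the Subspace
Theorem with moving targets of Ru and Vojta~\cite{RV}, who follow
Steinmetz~\cite{Ste}. Proposition~\ref{prop:key} is a variant of their
theorem in which the coefficients need not have negligible height, because
they are built from $S$-units. A free-group hypothesis, on return words,
is used to exclude algebraic values in~\cite{SS}. Finally, the
decomposition into the words $\varphi^n(a)$ underlies Cobham's functional
equations, through which Mahler's method in several
variables~\cite{AF,Bre} bears on morphic words. We do not use that theory,
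and we have not determined which cases of Theorems~\ref{thm:main}
and~\ref{thm:kbon} could also be extracted from it.

\section{Preliminaries}

\subsection{Morphic Sequences}
\label{sec:words}

Let $\Sigma=\{0,\ldots,k-1\}$, let $\varphi:\Sigma^+\to\Sigma^+$ be a
morphism, and let $\bu\in\Sigma^\omega$ be a fixed point of $\varphi$.
Each word $\varphi^n(u_0)$ is then a prefix of $\bu$. We say that $\bu$
has \emph{exponential growth} if
\[ \limsup_{n\to\infty}|\varphi^n(u_0)|^{1/n}>1 . \]

The \emph{incidence matrix} of $\varphi$ counts the occurrences of each
letter in each word $\varphi(a)$. The morphism is \emph{primitive} if a
power of this matrix is positive. It is \emph{irreducible Pisot} if the
characteristic polynomial is the minimal polynomial of a Pisot number. In
either case no non-empty proper subalphabet is stable under $\varphi$, so
some $\varphi^c(u_0)$ contains every letter. Then
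$|\varphi^{n+c}(u_0)|\ge|\varphi^n(a)|$ for all $a$, and the limit
superior above is at least the spectral radius. Hence every fixed point of
an irreducible Pisot morphism, or of a primitive morphism with $k\ge2$,
has exponential growth.

\subsection{Number Theory}
\label{sec:nt}

We regard $\Qbar$ as a subfield of $\mathbb C$ and fix $\beta\in\Qbar$
with $|\beta|>1$. Let $K$ be a number field containing $\beta$, and let
$D\subset K$ be a finite set of \emph{digits} with $1\in D$. The
\emph{value} of a finite or infinite word $w=w_0w_1\cdots$ over $D$ is
$\val w:=\sum_i w_i\beta^{-i}$. Values are uniformly bounded, and
\begin{equation}\label{eq:concat}
  \val{ww'}=\val w+\beta^{-|w|}\val{w'} .
\end{equation}

Let $v_0$ be the place of $K$ given by $K\subset\mathbb C$. We normalise
the absolute values $|\cdot|_v$ so that the product formula holds and
$|\cdot|_{v_0}$ is the usual modulus $|\cdot|$. For non-zero $\bx\in K^m$
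put $H(\bx):=\prod_v\max_i|x_i|_v$, which is a fixed positive power of the
Weil height. Choose a finite set $S$ of places, including the Archimedean
ones, such that the ring $\mathcal O_S$ of $S$-integers contains $D$,
$\beta$, and $\beta^{-1}$. By the product formula and the triangle
inequality, there is a constant $C\ge2$ such that every finite word $w$
over $D$ satisfies
\begin{equation}\label{eq:C}
  \prod_{v\in S}|\beta|_v=1
  \qquad\text{and}\qquad
  \prod_{v\in S}\max\bigl(1,|\val w|_v\bigr)\le|\beta|^{C|w|}.
\end{equation}
The letter $C$ keeps this meaning throughout. It is fixed as soon as $K$,
$D$, and $\beta$ are given.

We use the following case of the Subspace Theorem of Schmidt and
Schlickewei~\cite{Sch}; see~\cite[Section~2]{Bilu}
or~\cite[Section~7.2]{BG}. For $m=1$ it is a consequence of the product
formula.

\begin{theorem}\label{thm:subspace}
Let $L_1,\ldots,L_m$ be linear forms in $m$ variables, with coefficients
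in $\Qbar$ and determinant $1$, and let $\eta>0$. The non-zero points
$\bx\in\mathcal O_S^m$ for which
\[ \Pi(\bx):=\prod_{i=1}^m\Bigl(|L_i(\bx)|
   \prod_{v\in S\setminus\{v_0\}}|x_i|_v\Bigr)<H(\bx)^{-\eta} \]
lie in finitely many proper subspaces of $K^m$.
\end{theorem}

\section{Linear Forms in Values of Words}

\subsection{The Fibonacci Word}

We begin with an informal example. Let $\bu=01001\cdots$ be the fixed point
of $\varphi(0)=01$, $\varphi(1)=0$. Put $p_a:=\val{\varphi^n(a)}$ and
$z_a:=\beta^{-|\varphi^n(a)|}$. Since $\bu$ begins with
$\varphi^n(01001)$, we have
\[ \val\bu=(1+z_0z_1+z_0^2z_1)\,p_0+(z_0+z_0^3z_1)\,p_1
   +O(|z_0^3z_1^2|). \]
A longer prefix gives a smaller error with the same two numbers $p_0,p_1$.
It only brings in more powers of $\beta$, and by~\eqref{eq:C} these cancel
from the product $\Pi$. However, each term needs a variable of its own,
and each variable contributes the size of $p_0$ or $p_1$ to $\Pi$. The
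cost thus grows together with the gain.

The remedy is to multiply the approximation by many monomials in
$z_0,z_1$. The resulting small linear forms share their variables. With
enough monomials, each $p_a$ is counted at most twice per form, however
long the prefix is.

\subsection{Monomials}

Our quantities will be sequences, indexed by $n$ in an infinite subset of
$\mathbb N$. To avoid repeated passage to subsequences, fix a
non-principal ultrafilter on the index set. A statement holds for
\emph{almost all} $n$ if it holds on a member of the ultrafilter. This
includes statements that hold for all large $n$, and it is preserved by
finite conjunctions. Moreover, if almost every $n$ satisfies one of
finitely many alternatives, then a single alternative holds for almost all
$n$.

We identify complex sequences that agree for almost all $n$. They then
form a field, with $\mathbb C$ as the subfield of constants. We usually
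omit the index $n$, and we read equations, inequalities, limits, and the
symbols $O,\ll,\gg$ as statements about almost all $n$. With this
convention a sequence of integers is constant, or tends to $+\infty$, or
tends to $-\infty$.

\begin{definition}
Fix a sequence $\ell\to\infty$ of positive integers, called the
\emph{scale}. A \emph{monomial} is a sequence $\beta^e$, where $e$ is a
sequence of integers with $e=O(\ell)$. The monomials form a group $\M$.
We write $K[\M]$ for the ring of finite linear combinations of monomials
with constant coefficients in $K$, and $K(\M)$ for its field of fractions.
We define $\Qbar[\M]$ and $\Qbar(\M)$ in the same way.
\end{definition}

The quotient of two monomials is a constant power of $\beta$, or else its
modulus tends to $0$ or $\infty$. So among finitely many pairwise
non-proportional monomials one dominates the rest. In particular, such
monomials are linearly independent over $\mathbb C$. Collecting
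proportional terms, we can write any non-zero $F\in\Qbar[\M]$ as
\begin{equation}\label{eq:lead}
  F=c\mu\Bigl(1+\sum_j c_j\nu_j\Bigr),
  \qquad c\ne0,\quad \nu_j\in\M,\quad \nu_j\to0,
\end{equation}
where $\mu$ is one of the monomials in the given expression for $F$. The
constants $c,c_j$ are algebraic, and they lie in $K$ if $F\in K[\M]$.

\begin{lemma}\label{lem:limit}
If an element of $K(\M)$ tends to $\alpha\in\mathbb C$, then $\alpha\in K$.
\end{lemma}
\begin{proof}
By~\eqref{eq:lead}, a non-zero element of $K(\M)$ equals $c\mu(1+o(1))$
with $c\in K^\times$ and $\mu\in\M$. If it has a finite non-zero limit,
then $\mu$ is a constant power of $\beta$ and the limit is $c\mu$.
\end{proof}

\subsection{A Lower Bound}

The point of the next proposition is that the exponent $3C$ does not
depend on the $F_i$.

\begin{proposition}\label{prop:key}
Let $w_1,\ldots,w_r$ be sequences of finite words over $D$ with
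$\sum_i|w_i|\le\ell$. Suppose that their values $p_i:=\val{w_i}$ are
linearly independent over $K(\M)$. Then for all
$F_1,\ldots,F_r\in\Qbar(\M)$,
\[ |F_1p_1+\cdots+F_rp_r|\ \ge\ |\beta|^{-3C\ell}\max_i|F_i| . \]
\end{proposition}

\begin{proof}
We may assume that the maximum is $|F_1|\ne0$. The inequality is
homogeneous in the $F_i$. After clearing denominators and dividing by a
leading term as in~\eqref{eq:lead}, we may therefore assume that all $F_i$
lie in $\Qbar[\M]$ and that
\[ F_1=1+\sum_jc_j\nu_j,\qquad \nu_j\to0 . \]
Put $\Lambda:=\sum_iF_ip_i$ and suppose that the inequality fails. Since
$F_1\to1$ and $C\ge2$, we then have
\begin{equation}\label{eq:small}
  |\Lambda|<|\beta|^{-(2C+1)\ell}.
\end{equation}

Let $Z$ consist of $1$ and the finitely many monomials occurring in the
$F_i$, and let $Z^N$ be the set of products of $N$ elements of $Z$. Let
$g(N)$ count the elements of $Z^N$ up to constant factors. Since
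$1\le g(N)\le(N+1)^{|Z|}$, there is an $N$ with $g(N+1)\le2g(N)$. Choose
sets of representatives $A\subseteq B$ for $Z^N\subseteq Z^{N+1}$ up to
constant factors, so that $|B|\le2|A|$.

Consider the point $\bx$ with $S$-integer coordinates
\[ x_{\nu,i}:=\nu p_i\qquad(\nu\in B,\ 1\le i\le r). \]
These coordinates are linearly independent over $K$, because $B$ is
independent over $K$ and the $p_i$ are independent over $K(\M)$. Also
$\log H(\bx)=O(\ell)$.

For $\mu\in A$, each element of $\mu Z$ is a constant multiple of an
element of $B$. Expanding $\mu\Lambda$ thus gives a linear form
$L_{\mu,1}$, with constant algebraic coefficients, such that
\[ L_{\mu,1}(\bx)=\mu\Lambda . \]
By the shape of $F_1$, this form is the variable $X_{\mu,1}$ plus a
combination of variables $X_{\nu,1}$ with $\nu/\mu\to0$ and variables
$X_{\nu,i}$ with $i\ge2$. For every other index put
$L_{\nu,i}:=X_{\nu,i}$. List the indices with $i\ge2$ first, followed by
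the indices $(\nu,1)$ in increasing order of $|\nu|$. The system of forms
is then triangular with diagonal entries $1$.

We now estimate $\Pi(\bx)$ using~\eqref{eq:C}. The monomial $\nu$ cancels
from the factor indexed by $(\nu,i)$. That factor is therefore at most
$|\Lambda|\,|\beta|^{C|w_1|}$ if $\nu\in A$ and $i=1$, and at most
$|\beta|^{C|w_i|}$ otherwise. By~\eqref{eq:small},
\[ \Pi(\bx)\le|\Lambda|^{|A|}\,|\beta|^{C\ell|B|}
   \le\bigl(|\Lambda|\,|\beta|^{2C\ell}\bigr)^{|A|}
   <|\beta|^{-\ell}\le H(\bx)^{-\eta} \]
for some constant $\eta>0$. By Theorem~\ref{thm:subspace}, a single proper
subspace contains $\bx$ for almost all $n$. This contradicts the linear
independence of the coordinates of $\bx$.
\end{proof}

\section{Transcendence for Morphic Words}
\label{sec:morphic}

We first restate the lower bound as a criterion with no independence
hypothesis.

\begin{corollary}\label{cor:crit}
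Let $w_1,\ldots,w_m$ be sequences of finite words over $D$ with
$\sum_i|w_i|<\ell$, and let $G_1,\ldots,G_m\in K(\M)$. If an algebraic
number $\alpha$ satisfies
\[ \alpha-\sum_{i=1}^mG_i\val{w_i}=O(|\beta|^{-4C\ell}), \]
then $\alpha\in K$.
\end{corollary}
\begin{proof}
From $1,\val{w_1},\ldots,\val{w_m}$ select a basis $p_1=1,p_2,\ldots,p_r$
of their span over $K(\M)$. As $1\in D$, the $p_i$ are values of words of
total length at most $\ell$. In this basis the left-hand side reads
\[ (\alpha-G)p_1+F_2p_2+\cdots+F_rp_r,\qquad G,F_2,\ldots,F_r\in K(\M). \]
Proposition~\ref{prop:key} gives $\alpha-G=O(|\beta|^{-C\ell})$. Thus
$G\to\alpha$, and $\alpha\in K$ by Lemma~\ref{lem:limit}.
\end{proof}

The following is our main result. A map $\tau:\Sigma\to\Qbar$ acts on
words letter by letter.

\begin{theorem}\label{thm:main}
Let $\bu\in\Sigma^\omega$ be a fixed point of a morphism $\varphi$, and
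suppose that $\bu$ has exponential growth. For every
$\tau:\Sigma\to\Qbar$ and every algebraic $\beta$ with $|\beta|>1$, the
number $\val{\tau(\bu)}_\beta$ is transcendental or belongs to
$\mathbb Q(\beta,\tau(\Sigma))$. In particular, if $\bu$ is a fixed point
of an irreducible Pisot morphism on any number of letters, then
$\val\bu_\beta$ is transcendental or belongs to $\mathbb Q(\beta)$.
\end{theorem}
\begin{proof}
Take $K:=\mathbb Q(\beta,\tau(\Sigma))$ and $D:=\tau(\Sigma)\cup\{1\}$,
and put $t_n:=|\varphi^n(u_0)|$. Discard the letters that do not occur in
$\bu$, and choose $c$ such that $\varphi^c(u_0)$ contains all the others.
Define the scale by
\[ \ell_n:=(k+1)\,t_{n+c}>\sum_{a}|\varphi^n(a)| . \]
There is a $j\ge1$ such that $t_{n+c+j}\ge4C\ell_n$ for infinitely many
$n$. Indeed, otherwise $\limsup t_n^{1/n}\le(4C(k+1))^{1/j}$ for every
$j$, contrary to exponential growth. We take these $n$ as the index set.

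Write $\varphi^{c+j}(u_0)=u_0\cdots u_m$. Then
$\varphi^n(u_0)\cdots\varphi^n(u_m)$ is a prefix of $\bu$ of length at
least $4C\ell$. By~\eqref{eq:concat},
\[ \val{\tau(\bu)}=\sum_aG_a\val{\tau(\varphi^n(a))}+O(|\beta|^{-4C\ell}),
   \qquad
   G_a:=\sum_{\substack{0\le i\le m\\ u_i=a}}
        \beta^{-|\varphi^n(u_0\cdots u_{i-1})|}. \]
Here $m$ is independent of $n$ and the exponents have modulus at most
$m\ell$, so $G_a\in K[\M]$. Corollary~\ref{cor:crit} gives the first
assertion. The second follows from Section~\ref{sec:words}, with
$\tau(a)=a$.
\end{proof}

\section{Transcendence for Echoing Words}

Echoing words need not be morphic, but Corollary~\ref{cor:crit} applies to
them just as directly. We recall~\cite[Definitions~4 and~10]{KLOSW}.

\begin{definition}\label{def:echo}
A word $\bu\in\Sigma^\omega$ is \emph{echoing} if for every
$\varepsilon>0$ one can find a constant $c>0$, integers $0\le r_n<s_n$
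with $s_n$ strictly increasing, and non-empty intervals of integers
$\{0\}=I_{n,0}<I_{n,1}<\cdots$ such that:
\begin{enumerate}
\item $u_{i+r_n}=u_{i+s_n}$ for every $i\ge0$ outside
  $\bigcup_{j\ge1}I_{n,j}$;
\item $\sum_{j=1}^\delta|I_{n,j}|\le\varepsilon\max I_{n,\delta}$ whenever
  $\delta$ and $n$ are large enough;
\item for large $n$, the difference $s_n-r_n$ and all distances between
  consecutive intervals are at least $cs_n$.
\end{enumerate}
It is \emph{strongly echoing} if, in addition, those distances are at most
$s_n/c$ and, for every algebraic $\beta$ with $|\beta|>1$, there are two
indices $j\ge1$ such that
\begin{equation}\label{eq:nv}
  \sum_{i\in I_{n,j}}(u_{i+s_n}-u_{i+r_n})\beta^{-i}\ne0
  \quad\text{for all }n.
\end{equation}
\end{definition}

\subsection{The Dichotomy}

\begin{theorem}[{\cite[Theorem~9]{KLOSW}}]\label{thm:echo}
If $\bu$ is echoing and $\beta$ is algebraic with $|\beta|>1$, then
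$\alpha:=\val\bu_\beta$ is transcendental or belongs to $\mathbb Q(\beta)$.
\end{theorem}
\begin{proof}
Take $K:=\mathbb Q(\beta)$ and $D:=\{-k,\ldots,k\}$, and apply
Definition~\ref{def:echo} with $\varepsilon:=1/(15C)$. Put
$t:=\max I_\delta$. Since $t\ge c\delta s$, we can fix $\delta$ so large
that $s\le\varepsilon t$ and $\sum_{j=1}^\delta|I_j|\le\varepsilon t$. For
$1\le j\le\delta$, let $m_j:=\min I_j$ and let $d_j$ be the word formed by
the differences $u_{i+s}-u_{i+r}$ with $i\in I_j$. Evaluating
$\sum_{i\ge0}(u_{i+s}-u_{i+r})\beta^{-i}$ in two ways gives
\begin{equation}\label{eq:echo}
\begin{split}
  (\beta^s-\beta^r)\alpha-\beta^s\val{u_0\cdots u_{s-1}}
  &+\beta^r\val{u_0\cdots u_{r-1}}\\
  &=\sum_{j=1}^\delta\beta^{-m_j}\val{d_j}+O(|\beta|^{-t}).
\end{split}
\end{equation}
Take the scale $\ell:=\lfloor t/(4C)\rfloor$. The words in~\eqref{eq:echo}
have total length at most $3\varepsilon t<\ell$, and all exponents are
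$O(\ell)$. Divide by $\beta^s-\beta^r$, which has modulus at least
$|\beta|-1$, and apply Corollary~\ref{cor:crit}.
\end{proof}

\subsection{Strongly Echoing Words}

We include the next theorem for completeness; nothing else in the paper
depends on it. It is the only place where we use the following consequence
of~\cite[Proposition~2.3]{Len}. For each finite set $E\subset K$ there is
a constant $\kappa$ with this property. Let $f=g+h$ be a Laurent
polynomial with coefficients in $E$ and at most $N$ terms, where $N\ge2$,
and suppose that each exponent in $h$ exceeds each exponent in $g$ by more
than $\kappa\log N$. If $f(\beta)=0$, then $g(\beta)=h(\beta)=0$.

\begin{theorem}[{\cite[Theorem~11]{KLOSW}}]\label{thm:strong}
If $\bu$ is strongly echoing and $\beta$ is algebraic with $|\beta|>1$,
then $\alpha:=\val\bu_\beta$ is transcendental.
\end{theorem}
\begin{proof}
Otherwise $\alpha\in K=\mathbb Q(\beta)$ by Theorem~\ref{thm:echo}. Repeat
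the construction in its proof with
$D:=\{-k,\ldots,k\}+\{0,\alpha,-\alpha\}$. Let $j_0$
satisfy~\eqref{eq:nv}. The upper bound on the distances gives
$m_{j_0}\le\varepsilon t+j_0s/c$ and $t\le\varepsilon t+\delta s/c$.
Taking $\delta\ge j_0$ large enough, we thus have
$m_{j_0}\le2\varepsilon t$ and $t=O(s)$.

The left-hand side of~\eqref{eq:echo} equals $-\beta^s\val{d_0}$ for a
word $d_0$ over $D$ of length $s+1$. Put $m_0:=-s$ and
$x_j:=\beta^{-m_j}\val{d_j}$, so that
$x_0+\cdots+x_\delta=O(|\beta|^{-t})$ and $x_{j_0}\ne0$. A relation
$\sum_jc_jx_j=0$ with constants $c_j\in K$ makes $\beta$ a root of a
Laurent polynomial with $O(s)$ terms, coefficients in a fixed finite set,
and gaps of at least $cs$ between its blocks. By Lenstra's result each
$c_jx_j$ vanishes. Hence the non-zero $x_j$ are linearly independent over
$K$.

Let $\bx$ be the point with these non-zero coordinates. Let $L_{j_0}$ be
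the sum of all the variables, and let $L_j:=X_j$ for $j\ne j_0$.
By~\eqref{eq:C},
\[ \Pi(\bx)\ll|\beta|^{-t+m_{j_0}+C\sum_j|d_j|}
   \ll|\beta|^{-t+2\varepsilon t+2C\varepsilon t}\le|\beta|^{-t/2}. \]
Since $\log H(\bx)=O(t)$, Theorem~\ref{thm:subspace} gives a linear
relation over $K$ among the coordinates of $\bx$, a contradiction.
\end{proof}

\section{Transcendence for the $k$-Bonacci Word}

For $k\ge2$, the \emph{$k$-bonacci word} is the fixed point of the morphism
with $\varphi(a)=0\,(a+1)$ for $a<k-1$ and $\varphi(k-1)=0$. Every
$\varphi(a)$ begins with $0$ and $\varphi^{k-1}(0)$ contains every letter,
so $\varphi$ is primitive. In the free group on $\Sigma$, the letter $0$
equals $\varphi(k-1)$ and the letter $a+1$ equals
$\varphi(k-1)^{-1}\varphi(a)$. These are the only properties we need.

\begin{theorem}\label{thm:kbon}
Let $\bu$ be a fixed point of a primitive morphism $\varphi$. Suppose that
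the words $\varphi(a)$, $a\in\Sigma$, all begin with the same letter and
generate the free group on $\Sigma$. Then $\val{\tau(\bu)}_\beta$ is
transcendental for every non-constant $\tau:\Sigma\to\Qbar$ and every
algebraic $\beta$ with $|\beta|>1$. In particular, $\val\bu_\beta$ is
transcendental when $\bu$ is the $k$-bonacci word, $k\ge2$.
\end{theorem}
\begin{proof}
Suppose that $\alpha:=\val{\tau(\bu)}$ is algebraic. Subtracting the
constant $(1-\beta^{-1})\alpha$ from $\tau$, we may assume that
$\alpha=0$. Take $K:=\mathbb Q(\beta,\tau(\Sigma))$,
$D:=\tau(\Sigma)\cup\{1\}$, and $\ell_n:=\sum_a|\varphi^n(a)|$. For a fixed
word $w$ over $\Sigma$, define the sequences
\[ P(w):=\val{\tau(\varphi^n(w))}
   \qquad\text{and, if $w$ is finite,}\qquad
   z(w):=\beta^{-|\varphi^n(w)|}\in\M . \]
Then $P(ww')=P(w)+z(w)P(w')$ and $P(\bu)=0$.

We claim that there is a constant $C'$ such that every finite word $w$
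satisfies
\begin{equation}\label{eq:gap}
  P(w)=0\qquad\text{or}\qquad|P(w)|\ge|z(w)|\,|\beta|^{-C'\ell}.
\end{equation}
To see this, select from the $P(a)$ a basis $p_1,\ldots,p_r$ of their span
over $K(\M)$. Write $QP(a)=\sum_iR_{a,i}\,p_i$ with $Q,R_{a,i}\in K[\M]$
and $Q\ne0$. Choose $c$ such that the exponents of the monomials in $Q$
and in the $R_{a,i}$ lie in $[-c\ell,c\ell]$. For $w=w_0\cdots w_h$ we have
\[ QP(w)=\sum_iF_ip_i,\qquad
   F_i:=\sum_{j=0}^hz(w_0\cdots w_{j-1})\,R_{w_j,i}. \]
Each monomial in this expression for $F_i$ has modulus at least
$|z(w)|\,|\beta|^{-c\ell}$. If $P(w)\ne0$ then some $F_i$ is non-zero, and
so $|F_i|\gg|z(w)|\,|\beta|^{-c\ell}$ by~\eqref{eq:lead}. Since
$|Q|\ll|\beta|^{c\ell}$, Proposition~\ref{prop:key} proves the claim with
$C':=3C+2c+1$.

By primitivity, there is an $m$ such that $y:=\varphi^m(u_0)$ contains
each letter at least $C'+1$ times. Then $|z(y)|\le|\beta|^{-(C'+1)\ell}$.
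Fix $j\ge0$ and put $w:=\varphi^{m+1}(u_0\cdots u_{j-1})$. Since
$\varphi(u_j)$ begins with $u_0$, we can write $\bu=wy\bu'=y\bu''$. Using
$P(\bu)=0$ twice, we obtain
\[ P(w)=-z(w)P(y\bu')=z(w)\bigl(P(y\bu'')-P(y\bu')\bigr)
   =O\bigl(|z(w)z(y)|\bigr). \]
Hence $P(w)=0$ by~\eqref{eq:gap}. Comparing $j$ with $j+1$ gives
$P(\varphi^{m+1}(u_j))=0$. Every letter occurs in $\bu$, so there is an
integer $N$ such that $\val{\tau(\varphi^N(a))}=0$ for all $a\in\Sigma$.

Finally, let a finite word $w$ act on $\mathbb C$ by
$\xi\mapsto\val{\tau(w)}+\beta^{-|w|}\xi$. By~\eqref{eq:concat} this
extends to an action of the free group on $\Sigma$. The words
$\varphi^N(a)$ fix the origin. They also generate the group, because
$\varphi$ induces a surjective endomorphism. So every letter fixes the
origin, that is, $\tau$ is identically zero. This contradicts the
assumption that $\tau$ is non-constant.
\end{proof}

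\section{Conclusion}

The proof of Theorem~\ref{thm:main} never compares a word with its shifts,
which is why spectral hypotheses play no role in it. It also reaches words
to which the echoing criterion cannot apply. The Thue--Morse word is an
example: its refined Diophantine exponent is finite~\cite{Ng2}, whereas
that of an echoing word is infinite~\cite{Ng1}.

Theorem~\ref{thm:kbon} applies to every primitive composition of the
Arnoux--Rauzy morphisms $a\mapsto a$, $b\mapsto ab$ $(b\ne a)$. Their fixed
points therefore have transcendental values in every algebraic base. The
study of these words was proposed in~\cite{KLOSW}, and the case of three
letters was settled in~\cite{SS}. It would be interesting to know whether
Proposition~\ref{prop:key} has a quantitative form that yields
transcendence measures like those of~\cite{Ng1}.

\end{document}
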